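\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{CAT(0) Shephard groups with generators of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman proved that a Shephard group is $\CAT(0)$ when each of its spherical subdiagrams defines a finite group and none has type $A_4(3)$. This forces all generators to have finite order. We allow arbitrary orders. Subject to an inequality on certain triples of vertices, and with two diagrams of rank four excluded, we show that a Shephard group is $\CAT(0)$ exactly when every spherical subdiagram with finite vertex labels defines a finite group. If no two generators of infinite order are joined by an edge with finite label, this decides whether the group is $\CAT(0)$, unless the diagram contains one of six explicit subdiagrams. One ingredient is a $\CAT(0)$ metric on branched covers of symmetric powers of a graph.
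\end{abstract}

\maketitle

\section{Introduction}

An \emph{extended Coxeter diagram} $\Gamma$ consists of a finite set $S$ of vertices, labels $p_s\in\{2,3,\dots,\infty\}$, and labels $m_{st}=m_{ts}\in\{2,3,\dots,\infty\}$ for $s\ne t$, such that $p_s=p_t$ whenever $m_{st}$ is odd. Two vertices are joined by an edge if $m_{st}\ge3$. The \emph{Shephard group} of $\Gamma$ is
\[
G_\Gamma=\big\langle\, S \ \big|\ s^{p_s}=1,\ \ \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\,\big\rangle,
\]
where relations with an infinite label are dropped. Taking all $p_s=2$ gives the Coxeter group $W_\Gamma$, and taking all $p_s=\infty$ gives an Artin group.

For $T\subseteq S$, we write $G_T$ and $W_T$ for the abstract groups defined by the full subdiagram on $T$. We call $T$ \emph{spherical} if $W_T$ is finite, and denote the set of spherical subsets by $\mathcal S^f$. Linear diagrams are written in Coxeter's notation, with edge labels in brackets. Those of rank $n$ which we need most often are
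\[
A_n(q)=q[3]q\cdots[3]q,\qquad B_n(p,q)=p[4]q[3]q\cdots[3]q .
\]

A group is $\CAT(0)$ if it acts properly and cocompactly by isometries on a $\CAT(0)$ space. Extending Moussong's theorem on Coxeter groups, Goldman \cite{Gol23} proved that $G_\Gamma$ is $\CAT(0)$ if $G_T$ is finite for every $T\in\mathcal S^f$ and $\Gamma$ has no subdiagram $A_4(3)$. A single vertex is spherical, so this says nothing once some $p_s$ is infinite. Yet infinite labels occur in natural examples.

\begin{ex}
The group of $B_n(\infty,q)$ is the $n$-strand braid group of an annulus modulo the $q$-th powers of the half twists. For $q=2$ it is $\Z\wr S_n$, the ``middle group'' of McCammond and Sulway \cite{MS17}.
\end{ex}

Our purpose is to extend Goldman's theorem to diagrams in which finite and infinite vertex labels are mixed.

\subsection{Description of results}

Let $\Gamma_0$ be the subdiagram on the vertices with finite label. We impose Goldman's finiteness condition on $\Gamma_0$ only:
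\begin{enumerate}
\item[(F)] $G_T$ is finite for every spherical subset $T$ of $\Gamma_0$.
\end{enumerate}
This can be read off from the list of finite Shephard groups \cite[Thm.~2.7]{Gol23}.

Call an edge \emph{wild} if its label is finite, it has an endpoint labeled $\infty$, and it is not of the form $\infty[4]q$ with $q<\infty$. Our second condition concerns only these edges:
\begin{enumerate}
\item[(H)] If $\{s,t\}$ is wild and a third vertex $u$ is joined to $s$ or $t$, then
\[
\frac1{m_{st}}+\frac1{m_{su}}+\frac1{m_{tu}}<1.
\]
\end{enumerate}
Condition (H) does not ask $W_\Gamma$ to be hyperbolic. It allows spherical and Euclidean subdiagrams of any rank which have vertices labeled $\infty$.

\begin{mainthm}\label{thm:main}
Let $\Gamma$ be an extended Coxeter diagram with arbitrary vertex labels. Suppose that $\Gamma$ satisfies \textup{(H)} and has no subdiagram $A_4(3)$ or $B_4(\infty,3)$. Then $G_\Gamma$ is $\CAT(0)$ if and only if $\Gamma$ satisfies \textup{(F)}.
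\end{mainthm}

When these groups are $\CAT(0)$, they have solvable word and conjugacy problems and at most quadratic Dehn function. If $\Gamma$ contains no dihedral Artin diagram, then (H) amounts to excluding finitely many subdiagrams.

\begin{maincor}\label{cor:main}
Suppose that no edge of $\Gamma$ with finite label joins two vertices labeled $\infty$, and that $\Gamma$ contains none of the six diagrams
\[
A_4(3),\qquad B_4(\infty,3),\qquad \infty[6]q[3]q\quad(q=2,3,4,5).
\]
Then $G_\Gamma$ is $\CAT(0)$ if and only if $\Gamma$ satisfies \textup{(F)}.
\end{maincor}

\begin{ex}
The following diagrams of Euclidean type give $\CAT(0)$ groups:
\[
\infty[4]q[4]\infty\ \ (q<\infty),\qquad \infty[4]3[3]3[4]2,\qquad \infty[4]2[3]\cdots[3]2[4]p\ \ (p\le\infty).
\]
So do $\infty[4]2[3]2[5]2$ and $\infty[8]3[3]3[3]3$. For finite $q$, the group of $\infty[4]q[3]q[4]\infty$ is $\CAT(0)$ if and only if $q\le5$.
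\end{ex}

We build the space by gluing one ``block'' for each spherical subset, in the pattern of the Davis--Moussong complex \cite{Dav08, CD95}. When $G_T$ is finite we use Goldman's block. For $B_n(\infty,q)$ we construct a block with exactly Moussong's angles, which is why Euclidean subdiagrams do no harm. For a wild edge we construct a block which misses Moussong's angle by an arbitrarily small amount, and (H) absorbs the error.

\begin{remark}
The closest earlier result with mixed labels is Soergel's theorem that Dyer groups are $\CAT(0)$ \cite{Soe22}. In a Dyer diagram both ends of each edge with finite label are labeled $2$, so Theorem \ref{thm:main} contains this result as well as Goldman's. It also contains Haettel's theorem on Artin groups of XXL type \cite{Hae22}. The idea of gluing dihedral blocks which split off a line is taken from that paper and from Brady and Crisp \cite{BC02}. Theorem \ref{thm:main} does not recover the $\CAT(0)$ Artin groups which contain $A_3$ or $\widetilde A_2$, such as those in \cite{Bel05, BM00}. The necessity of (F) extends an obstruction which Goldman found in rank two \cite{Gol24}.
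\end{remark}

\begin{remark}
Theorem \ref{thm:main} is not a complete classification. Condition (H) cannot simply be deleted, since Artin groups satisfy (F) vacuously and not all of them are $\CAT(0)$ \cite{Ope26}. We do not claim that (H) is the weakest possible condition, or that the six diagrams in Corollary \ref{cor:main} are true obstructions. The exclusion of $A_4(3)$ is inherited from \cite{Gol23}. We exclude $B_4(\infty,3)$ because we prove Lemma \ref{lem:cone} for $q=3$ only up to three particles.
\end{remark}

\subsection{Organization of paper}

Section \ref{sec:obstruction} shows that (F) is necessary. Section \ref{sec:blocks} defines blocks and proves the gluing criterion. Sections \ref{sec:Bn} and \ref{sec:wild} construct the blocks for $B_n(\infty,q)$ and for wild edges. Section \ref{sec:proof} completes the proofs. We use \cite{BH99} for standard facts on $\CAT(\kappa)$ spaces, in particular the Cartan--Hadamard theorem, Reshetnyak's gluing theorem, and the convexity of closed, connected, locally convex subsets of a complete $\CAT(0)$ space.

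\section{An obstruction from the Hermitian form}\label{sec:obstruction}

An edge between a finite and an infinite vertex label is never odd. Hence killing the generators labeled $\infty$ defines a retraction $G_\Gamma\to G_{\Gamma_0}$, and we regard $G_{\Gamma_0}$ as a subgroup of $G_\Gamma$.

Following \cite[\S2.1]{Gol23}, take a Hermitian space with a basis of unit vectors $e_s$ indexed by the vertices of $\Gamma_0$. Put $\langle e_s,e_t\rangle=0$ if $m_{st}=2$, and otherwise
\[
\langle e_s,e_t\rangle=-\left(\frac{\cos(\pi/p_s-\pi/p_t)+\cos(2\pi/m_{st})}{2\sin(\pi/p_s)\sin(\pi/p_t)}\right)^{1/2}.
\]
Embed this space in a finite-dimensional nondegenerate Hermitian space $E$. The reflections
\[
R_s(x)=x+(e^{2\pi i/p_s}-1)\langle x,e_s\rangle e_s
\]
define a representation $\rho\colon G_{\Gamma_0}\to U(E)$. Indeed, when the plane spanned by $e_s,e_t$ is nondegenerate, the braid relation is the usual computation in that plane. The degenerate case follows by continuity in $p_s,p_t$, viewed as real parameters.

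Write $\C^T$ for the span of $\{e_s\}_{s\in T}$. A spherical subset $T$ of $\Gamma_0$ has $G_T$ finite if and only if $\C^T$ is positive definite. This is \cite[\S\S12--13]{Cox74} for linear diagrams, and follows from \cite[Lem.~2.6]{Gol23} for branched ones.

\begin{prop}\label{prop:necessary}
If $\Gamma$ is any extended Coxeter diagram for which \textup{(F)} fails, then $G_\Gamma$ is not $\CAT(0)$.
\end{prop}

\begin{proof}
Choose a minimal spherical subset $T$ of $\Gamma_0$ such that $\C^T$ is not positive definite. Let $c\in G_{\Gamma_0}$ be the product of the elements of $T$ in some order. We claim that $c$ has infinite order. Suppose not.

Since the $e_s$ are independent, the fixed space of $\rho(c)$ is $(\C^T)^\perp$, and the image of $\rho(c)-1$ is $\C^T$. For an element of finite order these subspaces are complementary. So $\C^T$ is nondegenerate, and by minimality it has signature $(|T|-1,1)$. It contains a negative eigenvector of $\rho(c)$, with eigenvalue $\lambda\neq1$. Thus $\rho(c)$ preserves a maximal negative subspace of $E$ and has determinant $\lambda$ on it.

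We now use the classical rotation number (compare \cite{GW78}). Let $\mathcal D$ be the symmetric space of maximal negative subspaces of $E$. The unit circle bundle of the determinant line bundle over $\mathcal D$ is covered by an $\R$-bundle. The lifts of elements of $U(E)$ to this bundle form a central extension $\widehat U$ of $U(E)$ by $\Z$. If $g$ fixes a point of $\mathcal D$, then a lift $\hat g$ translates the fiber over that point by a number $\rot(\hat g)$. This does not depend on the fixed point, because the fixed set is connected and $e^{i\,\rot(\hat g)}$ is a product of eigenvalues of $g$. In particular, $\rot$ is invariant under conjugation.

Each $R_s$ is the identity on a maximal negative subspace, so it has a unique lift with $\rot=0$. Every defining relation can be written as $s^{p_s}=1$ or as $w^{-1}sw=s'$ with $s,s'$ generators. Comparing rotation numbers shows that the chosen lifts satisfy these relations. Hence $\rho$ lifts to $\hat\rho\colon G_{\Gamma_0}\to\widehat U$. As $c$ has finite order, $\rot(\hat\rho(c))=0$. This gives $\lambda=1$, a contradiction.

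Since $T$ is spherical, a nonzero power $z$ of $c$ commutes with $T$ \cite{BS72}. If $G_\Gamma$ were $\CAT(0)$, then $z$ would be a hyperbolic isometry. Translation along the $\R$-factor of its minimal set would give a homomorphism $\langle T\rangle\to\R$ which is nonzero on $z$ \cite[Thm.~II.6.8]{BH99}. This is impossible, since $\langle T\rangle$ is generated by torsion elements.
\end{proof}

\section{Complexes of blocks}\label{sec:blocks}

From here through Section \ref{sec:wild}, we assume that $\Gamma$ satisfies (F) and (H) and has no subdiagram $A_4(3)$ or $B_4(\infty,3)$.

\subsection{Spherical subdiagrams and angles}

\begin{lemma}\label{lem:types}
A connected spherical subdiagram $T$ is of one of the following kinds.
\begin{enumerate}
\item $G_T$ is finite and $T$ is not $A_4(3)$.
\item $T=B_n(\infty,q)$ with $q<\infty$, where $q=2$, or $n\le 2$, or $n=3$ and $q\le5$. For $n=1$ this is a single vertex labeled $\infty$.
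\item $T$ is a wild edge.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F) we may assume that $T$ has a vertex labeled $\infty$. If $T$ contains a wild edge, then (H) shows that $T$ has no other vertex. Otherwise every edge of $T$ at a vertex labeled $\infty$ has the form $\infty[4]q$ with $q<\infty$. The list of finite Coxeter diagrams then gives $T=B_n(\infty,q)$.

By (F), the group of $A_{n-1}(q)$ is finite. This forces $q\le5$ if $n=3$, and $q\le3$ if $n\ge4$. The case $n\geq 4$, $q=3$ has been excluded.
\end{proof}

For $\delta\geq0$, put $\theta_{st}=\pi/m_{st}+\delta$ if $\{s,t\}$ is wild, and $\theta_{st}=\pi/m_{st}$ otherwise. Let $A^\delta$ be the matrix with diagonal entries $1$ and other entries $-\cos\theta_{st}$.

\begin{lemma}\label{lem:nerve}
For small $\delta>0$, the principal submatrix $A^\delta_T$ is positive definite if and only if $T\in\mathcal S^f$.
\end{lemma}

\begin{proof}
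This is classical for $\delta=0$, and positive definiteness is an open condition. Suppose that $T$ is not spherical but $A_T^\delta$ is positive definite for arbitrarily small $\delta$. Then $A_T^0$ is positive semidefinite, so $T$ has a Euclidean component. This component contains a wild edge, since otherwise its matrix would not depend on $\delta$. It therefore has at least three vertices. So the wild edge lies in a connected triple which is spherical or Euclidean, contradicting (H).
\end{proof}

Fix such a $\delta$, with $\theta_{st}<\pi/2$ for all wild edges. For $T\in\mathcal S^f$, let $E_T$ be the Euclidean space with a basis indexed by $T$ and Gram matrix $A_T^\delta$. For $U\subseteq T$, let $C_{U,T}$ be the image in $E_T/E_U$ of the cone spanned by this basis. If $U\subseteq V\subseteq T$, then $C_{U,V}$ is a face of $C_{U,T}$. Gluing along these faces gives a cone
\[
C_U=\bigcup_{U\subseteq T\in\mathcal S^f}C_{U,T}.
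\]
By Lemma \ref{lem:nerve}, the link of $C_\varnothing$ is a metric flag complex with edges of length at least $\pi/2$. Moussong's lemma \cite[Lem.~I.7.4]{Dav08} says that such a complex is $\CAT(1)$. Hence so are its links, and every $C_U$ is $\CAT(0)$.

\subsection{The gluing criterion}

Fix a number $d>0$, to be chosen large. Let $B_\varnothing$ be a point $o$. If $p_s<\infty$, let $B_s$ be a \emph{star}, made of $p_s$ segments of length $d$ with a common endpoint, which $s$ permutes cyclically. If $p_s=\infty$, let $B_s$ be a \emph{comb}, made of a line with a segment of length $d$ attached at each integer, on which $s$ acts by unit translation. We call the segments \emph{teeth}, and take $o$ to be the free end of one tooth.

\begin{defn}\label{def:blocks}
A \emph{system of blocks} extends these spaces to a family of proper, simply connected length spaces $B_T$, for $T\in\mathcal S^f$. Each has a proper cocompact isometric action of $G_T$ and an invariant open subset $B_T^\circ$ which is locally $\CAT(0)$. There are compatible maps $B_U\to B_T$ for $U\subseteq T$, equivariant under the natural homomorphisms $G_U\to G_T$. We require the following.
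\begin{enumerate}
\item[(B1)] The map $\bigsqcup_{U\subseteq T}G_T\times_{G_U}B_U^\circ\to B_T$ is a bijection.
\item[(B2)] For $x\in B_U^\circ$, the map $B_U\to B_T$ extends near $x$ to an isometry from a neighborhood of $(x,0)$ in $B_U^\circ\times C_{U,T}$ onto a neighborhood in $B_T$. These isometries are compatible with passing to $V$, for $U\subseteq V\subseteq T$.
\item[(B3)] Each point stabilizer in $G_T$ is conjugate into the image of a finite group $G_U$ with $U\subseteq T$.
\end{enumerate}
\end{defn}

It suffices to construct $B_T$ for connected $T$. For other $T$ we take the product over the components.

\begin{prop}\label{prop:glue}
If a system of blocks exists, then $G=G_\Gamma$ is $\CAT(0)$.
\end{prop}

\begin{proof}
Let $X$ be obtained from the spaces $G\times_{G_T}B_T$ by making the identifications given by the maps $B_U\to B_T$. By (B1), $X$ is the disjoint union of the sets $G\times_{G_T}B_T^\circ$.

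Goldman's theorem applies to $\Gamma_0$, and its proof shows that the complex of finite groups $G_U$ is developable. So every finite $G_U$ embeds in $G_{\Gamma_0}$, and hence in $G$. By (B3), the kernel of $G_T\to G$ acts freely on $B_T$. Thus $G\times_{G_T}B_T$ is locally isometric to $B_T$.

Let $x\in B_U^\circ$. By (B1), its image in $X$ has exactly one preimage in $G\times_{G_T}B_T$ if $T\supseteq U$, and none otherwise. By (B2), a neighborhood of this image is a neighborhood of $(x,0)$ in $B_U^\circ\times C_U$. So the length space $X$ is locally $\CAT(0)$ and locally compact, and $G$ acts properly and cocompactly on it. It is connected because the $G_T$ generate $G$.

Let $\widetilde X$ be the universal cover, and let $\widetilde G$ be the group of lifts of elements of $G$. Choose a point $\tilde o$ over $o$. Since $B_T$ is simply connected, $B_T\to X$ has a unique lift $f_T$ taking $o$ to $\tilde o$. This lift is equivariant under a homomorphism $G_T\to\widetilde G$, which sends $g$ to the lift of $g$ taking $\tilde o$ to $f_T(go)$. These homomorphisms are compatible. Every defining relation of $G$ holds in some $G_T$, so together they give a section $G\to\widetilde G$. The maps $f_T$ then assemble to a section $X\to\widetilde X$. Hence $X$ is simply connected, and so it is $\CAT(0)$.
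\end{proof}

\subsection{Finite blocks}\label{sec:finite}

Suppose that $T\in\mathcal S^f$ contains no wild edge. In the fundamental chamber of $W_T$, take the point $o$ at distance $d$ from every wall. The convex hull of $W_T\cdot o$ is the Coxeter cell, and we write $F_T$ for its intersection with the chamber. For $U\subseteq T$, the face of the cell spanned by $W_U\cdot o$ meets the chamber in a copy of $F_U$. This copy misses the walls indexed by $T\setminus U$. Along the interior of that face, the cell is locally the product of the face and $C_{U,T}$.

If $G_T$ is finite, let $B_T$ be the union of $|G_T|$ copies of $F_T$, glued along walls according to the cosets of the subgroups $G_U$. Let $B_T^\circ$ be the part over the interior of the cell. This is a star-shaped open subset of the cone over the Milnor fiber complex $\widehat\Theta_T$, with its Moussong metric. That complex is $\CAT(1)$ by \cite[Lem.~6.1]{Gol23}. Conditions (B1)--(B3) follow from the description of $F_T$.

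\section{The groups $B_n(\infty,q)$}\label{sec:Bn}

Let $T=\{s,t_1,\dots,t_{n-1}\}$ be of type $B_n(\infty,q)$, as in Lemma \ref{lem:types}(2).

\subsection{Branched covers of symmetric powers}

For $k\le n$, let $\Lambda_k$ be the finite group of $A_{k-1}(q)$, a quotient of the $k$-strand braid group. Let $V_k\to\Sym^k\C$ be the covering with deck group $\Lambda_k$ branched over the discriminant. In each of our cases $V_k$ is $\C^k$, with $\Lambda_k$ acting as a reflection group. This is clear if $q=2$ or $k\le2$. For $k=3$ and $q=3,4,5$, it holds because a finite Shephard group has the same discriminant as its Coxeter group \cite{OS88}.

Standard parabolic subgroups of $\Lambda_k$ embed \cite[Prop.~2.11]{Gol23}. Hence, over a configuration with multiplicities $k_1,\dots,k_j$, the space $V_k$ is locally $V_{k_1}\times\dots\times V_{k_j}$.

It follows that $\Sym^n\C^*$ is an open suborbifold of $V_n/\Lambda_n$. Its orbifold fundamental group is the annular braid group modulo the $q$-th powers of half twists, which is $G_T$. Here the base configuration lies on the positive real axis. The generator $s$ moves the innermost particle around $0$, and $t_i$ exchanges the $i$-th and $(i+1)$-st particles. Let $M_n$ be the universal orbifold cover, a simply connected manifold.

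A flat metric with cone points on a surface $\Omega$ gives a metric on $\Sym^k\Omega=\Omega^k/S_k$. We pull this back to branched covers as a length metric. Write $V_k(\vartheta)$ for $V_k$ with the metric obtained by viewing $\C$ as the Euclidean cone of angle $\vartheta$. It is the cone over a compact piecewise spherical complex $L_k(\vartheta)$.

We will use two results. The first is due to Panov \cite[\S3.3]{Pan11}.
\begin{enumerate}
\item[(P)] Consider a polyhedral K\"ahler cone homeomorphic to $\R^4$, whose circle action is free on the link, with orbits of length at least $2\pi$. If the quotient of the link by the circle is $\CAT(4)$, then the cone is $\CAT(0)$.
\end{enumerate}
The second is due to Bowditch \cite[\S3.1]{Bow95}.
\begin{enumerate}
\item[(Bo)] In a compact locally $\CAT(1)$ space, a closed geodesic of length less than $2\pi$ cannot be contracted through loops of length less than $2\pi$. If $\ell<2\pi$ and there is no closed geodesic of length at most $\ell$, then every loop of length at most $\ell$ can be contracted through loops of length at most $\ell$.
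\end{enumerate}

\begin{lemma}\label{lem:cone}
For $k\le n$ and $\vartheta\ge2\pi$, the cone $V_k(\vartheta)$ is $\CAT(0)$.
\end{lemma}

\begin{proof}
Suppose first that $\vartheta=2\pi$. If $q=2$ or $k=1$, the space is Euclidean. If $k=2$, it is the product of $\C$ and a cone of angle $q\pi$.

Let $k=3$ and $q\in\{3,4,5\}$. Splitting off the center of mass leaves $\C^2$, with the metric pulled back from $\C^2/S_3$. This is a polyhedral K\"ahler cone, and the scalar circle acts freely on its link. The degrees of $\Lambda_3$ are $2$, $4$ or $10$ times those of $S_3$, so the orbits have length $4\pi$, $8\pi$ or $20\pi$.

The quotient sphere is a branched cover of $\mathbb{CP}^1/S_3$, where $\mathbb{CP}^1$ has curvature $4$. The three mirrors of $S_3$ are equally spaced points on the equator of $\mathbb{CP}^1$. Passing to $\Lambda_3$ changes the orbifold orders $(2,2,3)$ to $(q,2,3)$. The quotient sphere is therefore a tetrahedron, octahedron or icosahedron in which each edge has length $\pi/3$ and each face is a hemisphere of curvature $4$. Its $1$-skeleton has girth $\pi$, so it is $\CAT(4)$. Each face is attached along a closed geodesic of length $\pi$, which is $\pi/2$-convex in both pieces. By Reshetnyak's theorem the sphere is $\CAT(4)$, and (P) applies.

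For general $\vartheta$ we induct on $k$. Away from its tip, $V_k(\vartheta)$ is locally a product of spaces $V_j(\vartheta)$ with $j<k$ and $V_j(2\pi)$ with $j\le k$. So $L_k(\vartheta)$ is locally $\CAT(1)$ for all $\vartheta\ge2\pi$.

Suppose that $L_k(\vartheta)$ has a closed geodesic $\gamma$ of length at most $\ell<2\pi$. Let $2\pi\le\vartheta'\le\vartheta$ with $\vartheta/\vartheta'<2\pi/\ell$. Rescaling the angular coordinate of every particle gives a $1$-Lipschitz homeomorphism $L_k(\vartheta)\to L_k(\vartheta')$ whose inverse is $(\vartheta/\vartheta')$-Lipschitz. If $L_k(\vartheta')$ had no closed geodesic of length at most $\ell$, then the image of $\gamma$ would contract through loops of length at most $\ell$. Then $\gamma$ would contract through loops shorter than $2\pi$, contrary to (Bo).

So $L_k(\vartheta')$ also has a closed geodesic of length at most $\ell$. After finitely many such steps we find one in $L_k(2\pi)$, which is impossible. Hence $L_k(\vartheta)$ is $\CAT(1)$.
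\end{proof}

\subsection{The block}

Let $P\subset\C^*$ be the union of the unit circle and the ray $[1,\infty)$, metrized so that the circle has length $1$. Make the inner component of $\C^*\setminus P$ a flat half-cylinder and the outer component a flat half-plane. This gives $\C^*$ a complete flat metric with one cone point, of angle $3\pi$. By Lemma \ref{lem:cone}, the induced metric on $M_n$ is locally $\CAT(0)$, and hence $\CAT(0)$. Let $\widehat B_n\subset M_n$ be the preimage of $\Sym^nP$.

\begin{lemma}\label{lem:thin}
The subspace $\widehat B_n$ is convex in $M_n$.
\end{lemma}

\begin{proof}
For $0<\lambda\le1$, multiply the normal coordinate in the half-cylinder and the half-plane by $\lambda$. This is an isotopy of $\C^*$ through $1$-Lipschitz homeomorphisms which fix $P$. It induces an isotopy of $\Sym^n\C^*$ preserving multiplicities. This lifts to an isotopy of $M_n$ through $1$-Lipschitz maps which fix $\widehat B_n$. Each point moves with bounded speed. So as $\lambda\to0$ these maps converge to a $1$-Lipschitz retraction onto $\widehat B_n$. The image of such a retraction is convex, because geodesics are unique.
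\end{proof}

List the distances of the particles from the circle in increasing order. This gives a $G_T$-invariant map
\[
r\colon\widehat B_n\to\{0\le r_1\le\dots\le r_n\}\subset\R^n.
\]
The target is the chamber of the Coxeter group of type $B_n$. The wall $r_1=0$ corresponds to $s$, and the wall $r_i=r_{i+1}$ to $t_i$. Put $B_T=r^{-1}(F_T)$, and let $B_T^\circ$ be the part over the interior of the Coxeter cell. For $n=1$ this is the comb $B_s$.

\begin{prop}\label{prop:Bn}
For every $d>0$, the spaces $B_T$ satisfy Definition \ref{def:blocks}, together with the finite blocks.
\end{prop}

\begin{proof}
The action is proper and cocompact, and $B_T^\circ$ is locally $\CAT(0)$ by Lemma \ref{lem:thin}. Rescaling the ray of $P$ by a positive factor extends to an isotopy of $\C^*$, so it lifts to $\widehat B_n$ and rescales $r$. Since $F_T$ is star-shaped about $0$, this gives a deformation retraction of $\widehat B_n$ onto $B_T$. Thus $B_T$ is simply connected. Point stabilizers are conjugates of standard subgroups $\prod\Lambda_{k_i}$, which gives (B3).

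Let $U\subsetneq T$. Let $k$ be the size of the component of $U$ containing $s$, with $k=0$ if $s\notin U$. The generators $t_i\notin U$ divide the outer $n-k$ particles into consecutive clusters of sizes $k_1,\dots,k_j$. Then $G_U$ is the product of the group of $B_k(\infty,q)$ and the groups $\Lambda_{k_i}$.

Suppose that $r$ avoids the walls indexed by $T\setminus U$, as it does near $F_U$. Then these clusters lie on the open ray, in order, beyond the $k$ inner particles. They can be enclosed in disjoint discs, outside an annulus containing the circle and the inner particles. Braiding inside the annulus and the discs induces the natural map $G_U\to G_T$.

The preimage of $\Sym^{k_i}\R$ in $V_{k_i}$ consists of copies of the closed chamber of $S_{k_i}$, glued along cosets of standard subgroups. It is therefore the product of $\R$ and the cone over the Milnor fiber complex of $\Lambda_{k_i}$. So the part of $\widehat B_n$ in question is $G_T\times_{G_U}O$, where $O$ is an open subset of the metric product
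\[
\widehat B_k\times\prod_{i=1}^j\mathrm{Cone}\big(\widehat\Theta_{A_{k_i-1}(q)}\big)\times\R^j .
\]
The last factor records the centers of mass of the outer clusters. Under $r$ it corresponds isometrically to $E_U^\perp\subset\R^n$.

Consequently the preimage of the face $F_U$ is $G_T\times_{G_U}B_U$. Near a point of $B_U^\circ$, the inequalities defining $F_T$ involve only the factor $\R^j$, and there they cut out $C_{U,T}$. This proves (B1) and (B2), and the identifications are compatible for nested subsets.
\end{proof}

\section{The wild edges}\label{sec:wild}

Fix integers $k\ge3$ and $q\ge2$, and let
\[
H=\langle s,t\mid (st)^k=(ts)^k,\ t^q=1\rangle,\qquad z=(st)^k,\qquad\theta_0=\pi/2k .
\]
This is the group of $\infty[2k]q$. If $q=2$, then $H$ is the semidirect product of $\langle t\rangle$ with the Artin group of $\infty[k]\infty$, generated by $s$ and $tst$. So these groups account for all wild edges.

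The element $z$ is central, and $H=\langle st\rangle*_{\langle z\rangle}(\langle z\rangle\times\langle t\rangle)$. In particular, finite subgroups of $H$ are conjugate into $\langle t\rangle$, and $H/\langle z\rangle=\Z/k*\Z/q$.

\subsection{A finite quotient}

The \emph{coset graph} of a quotient $Q$ of $H$ has vertex set $Q/\langle s\rangle\sqcup Q/\langle t\rangle$ and edge set $Q$. The next lemma is essentially Goldman's syllable length estimate \cite[\S4]{Gol24}; we include the short argument.

\begin{lemma}\label{lem:quotient}
For all large $p$, there is a finite quotient $Q$ of $H$ in which $s$ and $t$ have orders $p$ and $q$, and whose coset graph has girth at least $4k$.
\end{lemma}

\begin{proof}
Assume $1/p+1/k+1/q<1$, and let $H_p$ be the group of $p[2k]q$. By \cite[\S\S1,\,3]{Gol24}, $H_p$ is linear, $z$ has infinite order in $H_p$, and $H_p/\langle z\rangle$ is the hyperbolic triangle group $\Delta(p,k,q)$. Since $H_p$ is residually finite, it suffices to show that the finitely many words
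\[
s^{a_1}t^{b_1}\cdots s^{a_j}t^{b_j}\qquad(1\le j<2k,\ \ 0<a_i<p,\ \ 0<b_i<q)
\]
are nontrivial in $H_p$.

The coset graph of the triangle group is the $1$-skeleton of a tiling of the hyperbolic plane by convex equilateral $2k$-gons. An embedded cycle surrounds a tile, and projecting onto that tile shows that the cycle has at least $2k$ edges. If one of our words is trivial in the triangle group, it traces a closed path without backtracking of length less than $4k$. This path is embedded, since otherwise it would split into two closed paths, each containing a cycle. It encloses $N\ge1$ tiles, so the word equals $z^{\pm N}\ne1$ in $H_p$.
\end{proof}

\subsection{The core of the block}

By the angle at $x$ between a segment and a convex set $N\ni x$, we mean the infimum of its angles with the segments $[x,x']$ for $x'\in N\setminus\{x\}$.

\begin{lemma}\label{lem:core}
Let $\beta>\theta_0/2$. Then $H$ acts properly and cocompactly on a $\CAT(0)$ space $Z$ with the following data. There are an axis $L_s$ of $s$, a fixed point $L_t$ of $t$, and a number $y>0$. For $u=s,t$, there are a closed convex $\langle u\rangle$-invariant set $N_u\supseteq L_u$ and a point $o_u\in N_u$, with trivial stabilizer in $\langle u\rangle$, such that:
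\begin{enumerate}
\item $N_u$ lies in the closed $y$-neighborhood of $L_u$, and $d(o_u,L_u)=y$;
\item the segment $[o_s,o_t]$ is nondegenerate, and it makes an angle of at least $\pi-\beta$ with $N_u$ at $o_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega>0$ with $\theta_0/2+3\omega<\beta$. Choose $y$ so large that every hyperbolic Saccheri quadrilateral with legs $y$ and base at least $1$ has summit angles less than $\omega$. Put $R=2y\cot(\theta_0/2)$. We will choose $\varepsilon$, $p$ and $\alpha$ below, in that order.

\underline{The cone.} Give the edges of the coset graph of $Q$ length $\theta_0$. The cone over this graph is $\CAT(0)$ by Lemma \ref{lem:quotient}. Let $K$ be the closed ball of radius $2R$ about its tip. It is compact, and $H$ acts on it through $Q$.

The base sector of $K$ has sides $\rho_s,\rho_t$, fixed by $s,t$ respectively. For $u=s,t$, erect in this sector the perpendicular of length $y$ to $\rho_u$ at distance $R$ from the tip, and call its endpoint $x_u$. The segment $[x_s,x_t]$ meets both perpendiculars at the angle $\pi-\theta_0/2$. None of this depends on $p$. The $\langle u\rangle$-translates of the perpendicular at $x_u$ form a convex star $\mathrm{St}_u$.

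Near $\mathrm{St}_s$, the space $K$ is the product of a slightly larger star and an interval. Since $s$ permutes the sectors along $\rho_s$ freely, the distance to the convex set $\mathrm{Fix}_K(s)$ is there the distance to the center of the star.

\underline{The cusps.} The group $H/\langle z\rangle$ acts on the hyperbolic plane as the triangle group $(k,q,\infty)$. The element $t$ fixes a point $c$, and $s$ generates the stabilizer of a cusp. Choose an invariant family of disjoint closed horoballs, not containing $c$, such that the ray from $c$ to the cusp of $s$ meets only one of them. Rescale the plane by $\varepsilon$, and call the result $\mathbb H_\varepsilon$. That horoball then has coordinates in which the metric is
\[
d\xi^2+e^{2\xi/\varepsilon}d\eta^2,\qquad \xi\le0 .
\]
The ray is $\eta=0$, and $s$ shifts $\eta$ by $\varepsilon\ell$, where $\ell>0$ does not depend on $\varepsilon$.

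Put $\kappa=1/(2\cosh2R)$ and $\xi_0=\varepsilon\log\kappa$. On $K\times[\xi_0,0]$, define the positive convex function
\[
\phi(x,\xi)=\max\big\{e^{\xi/\varepsilon},\ \kappa\cosh d(x,\mathrm{Fix}_K(s))\big\}.
\]
A warped product of complete $\CAT(0)$ spaces by a positive convex function is $\CAT(0)$ \cite{AB98}. So $(K\times[\xi_0,0])\times_\phi\R$ is $\CAT(0)$. The stabilizer $\langle s,z\rangle$ of the horoball acts on it isometrically. Since $\phi=e^{\xi/\varepsilon}$ near $\xi=0$, we may substitute it for the part of $K\times\mathbb H_\varepsilon$ over the horoball. We do so equivariantly at every cusp. The resulting space $Z_1$ is complete, simply connected and locally $\CAT(0)$, hence $\CAT(0)$.

Let $Z=Z_1\times\R$, where $s$ translates $\R$ by $\alpha>0$ and $t$ acts trivially on $\R$. The group $H/\langle z\rangle$ acts properly and cocompactly on the truncated hyperbolic plane, $z$ translates $\R$, and $K$ is compact. So $H$ acts properly and cocompactly on $Z$.

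\underline{The segment.} Let $J$ be the part of the ray from $c$ to the point $j_0=(\xi_0,0)$. The subspace $K\times J\times\{0\}$ is convex in $Z$ and carries the product metric, since this is true locally. Put
\[
o_s=(x_s,j_0,0),\qquad o_t=(x_t,c,0),\qquad N_t=\mathrm{St}_t\times\{c\}\times\{0\},
\]
and let $L_t$ be the center of $N_t$.

The length of $J$ is a fixed multiple of $\varepsilon$. Choose $\varepsilon$ so small that $[o_s,o_t]$ meets the two perpendiculars at angles greater than $\pi-\theta_0/2-\omega$. This proves the statements about $N_t$. Next choose $p$ so large that Lemma \ref{lem:quotient} applies and $p\kappa\varepsilon\ell\ge1$.

\underline{The set $N_s$.} Let $Y=\mathrm{St}_s\times\{\xi_0\}\times\R\subset Z_1$. Near $Y$, forget the interval factor of $K$, retract the larger star onto $\mathrm{St}_s$, and set $\xi=\xi_0$. This retraction increases neither distances in the base nor $\phi$. So $Y$ is convex.

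The space $Y$ consists of $p$ strips of width $y$ and curvature $-1$, glued along a geodesic $L$. The element $s$ permutes the strips cyclically and translates $L$ by $\kappa\varepsilon\ell$. Let $\bar o\in Y$ be the projection of $o_s$, and let $a$ be its foot on $L$. The points of $\langle s\rangle\bar o$ in any one strip have feet at least $1$ apart. In each strip, take the convex hull of these points and $L$. The union $N'$ of these hulls is convex and $s$-invariant. By the choice of $y$, every direction of $N'$ at $\bar o$ is within $\omega$ of the perpendicular $[\bar o,a]$.

The plane $L\times\R\subset Z$ is foliated by axes of $s$. Let $L_s$ be the one through $(a,0)$, and let $N_s$ be the closed convex hull of $L_s\cup\langle s\rangle o_s$. Then (1) holds, and $N_s\subseteq N'\times\R$. It remains to bound the $\R$-component $\tau$ of a unit vector tangent to $N_s$ at $o_s$.

For $b>0$, let $f_\pm$ be the distance to the axis through $(a,\pm b)$. These functions are convex and $s$-invariant, and they are at most $b$ on $L_s$. At $o_s$ they can be computed in a single strip times $\R$. As $\alpha\to0$, their values at $o_s$ tend to $\sqrt{y^2+b^2}$, and their gradients tend to
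\[
(y\nu,\mp b)/\sqrt{y^2+b^2},
\]
where $\nu$ is the unit vector pointing away from $L$. So for small $\alpha$ we have $f_\pm\le f_\pm(o_s)$ on $N_s$. Differentiating gives $|\tau|\le y/b+o(1)$ as $\alpha\to0$.

Choose $b$ large and then $\alpha$ small, so that $|\tau|<\sin\omega$. Every direction of $N_s$ at $o_s$ is now within $2\omega$ of the perpendicular. The triangle inequality for angles gives (2).
\end{proof}

\subsection{The block}

We will use the following observation several times.
\begin{enumerate}
\item[($*$)] Let $N$ be convex in a $\CAT(0)$ space, and let a segment $\sigma$ make an angle of at least $\pi-\beta$ with $N$ at its endpoint $x\in N$. Attach along $\sigma$ a convex Euclidean polygon with angle $\beta$ at $x$, and let $\sigma'$ be its other side at $x$. Then the new space is $\CAT(0)$, and $N\cup\sigma'$ is convex.
\end{enumerate}
The first assertion is Reshetnyak's theorem. For the second, any path from $\sigma'$ to $N$ meets $\sigma$. Comparison with a planar unfolding shows that it is no shorter than the path through $x$.

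By a \emph{kite of angle $\varphi\le\pi/2$} we mean a Euclidean quadrilateral with angles $\varphi,\pi/2,\pi-\varphi,\pi/2$, in that order. The two sides at the angle $\pi-\varphi$ can have any positive lengths.

\begin{prop}\label{prop:wild}
If $T$ is a wild edge, then for all sufficiently large $d$ there is a block $B_T$ as in Definition \ref{def:blocks}.
\end{prop}

\begin{proof}
Let $\theta$ be the angle assigned to $T$ in Section \ref{sec:blocks}. If $T=\infty[2k]q$, put $\varphi=\theta$. If $T=\infty[k]\infty$, put $q=2$ and $\varphi=\theta/2$. In both cases $\varphi>\theta_0$, so we can write $\varphi=2\beta+2\gamma$ with $\beta>\theta_0/2$ and $\gamma>0$. Take $Z$ from Lemma \ref{lem:core}. We enlarge it in four steps. All attachments are equivariant and locally finite, so the action stays proper and cocompact.

\underline{Step 1: a corner.} For each $g\in H$, attach along $g[o_s,o_t]$ an isosceles triangle with base angles $\beta$. Let $o_1$ be the apex for $g=1$. Add to $N_u$ the $\langle u\rangle$-translates of $[o_u,o_1]$. By ($*$), the space is still $\CAT(0)$ and $N_u$ is still convex.

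Near $o_1$ the space is a sector of angle $\pi-2\beta$. Its sides lie in $N_s$ and $N_t$, and $gN_u$ contains $o_1$ only for $g\in\langle u\rangle$. The number $D=d(o_1,L_u)$ is the same for $u=s,t$, and $N_u$ lies within $D$ of $L_u$.

\underline{Step 2: tapering.} For each coset $g\langle u\rangle$, attach along $gN_u$ a copy of the convex set
\[
\{(x,\lambda)\in N_u\times[0,D\cot\gamma]: d(x,L_u)\le D-\lambda\tan\gamma\},
\]
using its face $\lambda=0$. The result is $\CAT(0)$. The far end of this set is a copy $L_u'$ of $L_u$. Let $\sigma_u$ be the segment from $o_1$ to the nearest point of $L_u'$.

Near $o_1$ the space is now a sector with sides $\sigma_s,\sigma_t$ and angle
\[
(\pi-2\beta)+2(\pi/2-\gamma)=2\pi-\varphi .
\]
Attach a kite of angle $\varphi$ along $\sigma_s\cup\sigma_t$, and likewise along all translates. The space is flat near $o_1$, and Reshetnyak's theorem applies locally at all other points. It is still simply connected, so it is $\CAT(0)$.

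Let $o_2$ be the free corner of the kite. Let $N_u'$ be the union of $L_u'$ and the $\langle u\rangle$-translates of the side from $L_u'$ to $o_2$. Then $N_s'$ is a comb and $N_t'$ is a star. Both are locally convex by ($*$), applied with right angles, and hence convex. Near $o_2$ the space is a sector of angle $\pi-\varphi$, bounded by a tooth of each.

\underline{Step 3: the Artin case.} This step is used only if $T=\infty[k]\infty$. Then $N_t'$ is the segment $[o_2,to_2]$. Attach along each translate of this segment an isosceles triangle with base angles $\varphi$. By ($*$), its other two sides extend the teeth of $N_s'$ and $tN_s'$, and the extended combs are convex. They meet at the apex at the angle $\pi-2\varphi=\pi-\theta$.

The subgroup $G_T=\langle s,tst\rangle$ acts simply transitively on the apexes. We now restrict the action to $G_T$, and rename its generators $s,t$, the two combs $N_s',N_t'$, and their common point $o_2$.

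\underline{Step 4: collars.} In both cases, $N_s'$ and $N_t'$ now meet at a flat corner of angle $\pi-\theta$. Rescale so that $s$ has translation length $1$. In the Artin case the same is then true of $t$. Let $d$ exceed the lengths of all teeth.

For each coset in $G_T/\langle u\rangle$, attach a product $N_u'\times[0,\lambda_u]$ along the corresponding translate of $N_u'$. As in Step 2, attach a kite of angle $\theta$ along the two segments $\{o_2\}\times[0,\lambda_u]$, and along their translates. The space remains $\CAT(0)$. The free sides of the kites extend the teeth of $N_u'\times\{\lambda_u\}$. Choose $\lambda_s,\lambda_t$ so that the extended teeth have length $d$.

Call the result $B_T$. The outer combs and stars are copies of $B_s$ and $B_t$, indexed by cosets, and we let $B_T^\circ$ be their complement. They meet only at the free corners of the kites, which form one free orbit. This gives (B1). Near a free corner, $B_T$ is the sector $C_{\varnothing,T}$ of angle $\pi-\theta$. Near any other point of $B_u$, it is the product of $B_u$ and a half-line. This gives (B2). Finally, (B3) follows from the description of the finite subgroups of $H$.
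\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (F) is necessary by Proposition \ref{prop:necessary}. Assume that it holds. Choose $\delta$ as in Lemma \ref{lem:nerve}, and choose $d$ large enough for Proposition \ref{prop:wild} to apply to every wild edge. By Lemma \ref{lem:types}, each connected spherical subdiagram has a block, given by Section \ref{sec:finite}, Proposition \ref{prop:Bn} or Proposition \ref{prop:wild}. Their products form a system of blocks. By Proposition \ref{prop:glue}, $G_\Gamma$ is $\CAT(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Proposition \ref{prop:necessary} we may assume (F), and we need only check (H). Every wild edge has the form $\infty[2k]q$ with $k\ge3$ and $q<\infty$. A connected triple which contains this edge and violates (H) must have labels $m_{st}$ equal to $6$, $3$ and $2$. The edge labeled $3$ cannot meet the vertex labeled $\infty$, since its other end would also be labeled $\infty$. So the triple is $\infty[6]q[3]q$. Condition (F) forces $q\le5$, and these diagrams have been excluded.
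\end{proof}

\end{document}
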